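# Density nonlinearities and the absence of a dynamical glass transition in fluctuating hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study, without perturbation theory, the cutoff of the ideal glass transition proposed by Das and Mazenko (DM) for the nonlinear fluctuating hydrodynamics of simple fluids. The Langevin equations are regularized on a lattice, and all results hold in the thermodynamic limit. In three or more dimensions we prove that density correlations at wavevector $q\ne0$ decay to zero, with a relaxation time at most of order $q^{-2}$, whenever the static density distribution satisfies a Poincaré inequality. This includes the quadratic free energy of DM at every coupling strength. We also prove that the $1/\rho$ nonlinearity makes the zero-frequency longitudinal velocity correlation strictly positive, which is the observable content of a nonzero cutoff self-energy. For finite-range free energies, convex or not, the long-time plateau of the density autocorrelation is shown to equal the static Edwards–Anderson parameter.

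## I. Introduction

It is difficult to decide from a loop expansion whether a nonlinear Langevin equation loses ergodicity. The nonlinear fluctuating hydrodynamics (NFH) of a compressible fluid is a standard example. If only the pressure nonlinearity is kept, a self-consistent one-loop calculation gives the ideal glass transition of mode coupling theory [1]. Das and Mazenko (DM) [2] found that the relation ${\bf V}={\bf g}/\rho$ between velocity, momentum density and mass density generates a further self-energy, $\gamma$, which removes the transition. Schmitz, Dufty and De [3] suggested that this cutoff might result from a neglected Jacobian. Mazenko and Yeo [4] showed that the Jacobian has no effect in perturbation theory. They also recovered the cutoff, at one-loop order, directly from the $1/\rho$ nonlinearity.

The cutoff has nevertheless remained in dispute. Cates and Ramaswamy [5] and Andreanov, Biroli and Lefèvre [6] attributed it to the approximations used. One-loop schemes that preserve time reversal retain a sharp transition [6,7], and the two kinds of expansion disagree even for a zero-dimensional model [8]. Numerical integration supports the cutoff [9]. The strongest analytical result known to us is the nonperturbative argument of Das and Mazenko [10]. It assumes that $\gamma$ is nonzero at zero frequency, and its authors point out that otherwise a transition may occur.

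Here we work directly with the Langevin equations, regularized on a $d$-dimensional lattice, and prove three statements.

1. For $d\ge3$, density correlations at $q\neq0$ decay to zero, and the relaxation time is bounded by a constant times $q^{-2}$. The only hypothesis is a static Poincaré inequality, which holds for every quadratic free energy with a bounded structure factor.
2. For $d\ge3$, the time integral of the longitudinal velocity correlation is bounded away from zero. In the DM theory this integral is proportional to $\gamma$, so this supplies the input assumed in Ref. [10].
3. In every dimension, for free energies of the Ramakrishnan–Yussouff type [11] with finite range, the long-time plateau of the density autocorrelation equals a static quantity. It vanishes when the equilibrium state is a pure phase.

We use the variational method for resolvents of Markov processes [12], with trial functions linear in the velocity as in the theory of hypocoercivity [13]. The resolvent bounds of Ref. [13] require a gap in the momentum relaxation, which viscous damping does not have in a large system. Our static estimates follow an idea of Helffer and Sjöstrand [14]. The third statement has precedents for reversible dynamics without conservation laws: Albeverio, Kondratiev and Röckner [15] related ergodicity to extremality of the Gibbs state, and Montanari and Semerjian [16] related relaxation times to point-to-set lengths. In NFH the density is conserved and receives no noise, so those results do not apply.

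In Sec. II we review the cutoff and define the model. The variational bounds are derived in Sec. III. The three statements are proved in Secs. IV, V and VI. In Sec. VII we show that ergodicity does not depend on any loss of momentum to the lattice.

## II. Review of the Model

The equations of DM are

$$
\partial_t\rho=-\nabla\cdot{\bf g},\qquad
\partial_t{\bf g}=-\rho\nabla\frac{\delta F_u}{\delta\rho}-\nabla\cdot({\bf gV})-L{\bf V}+\Theta ,\qquad {\bf g}=\rho{\bf V}.
\tag{1}
$$

Here $F_u$ is the potential part of the free energy, $L$ is the viscous operator, and $\Theta$ is white noise with covariance $2TL$. We set $k_B=1$ and $\beta=1/T$.

In the field theory the longitudinal response function is $G_{V\hat g}=(\omega+iq^2\gamma)/D$, where $q\gamma=\Sigma_{\hat V\rho}$ and

$$
D=\rho_R(\omega^2-q^2c_R^2)+iL_R(\omega+iq^2\gamma).
$$

The quantities $\rho_R$, $c_R$ and $L_R$ are the renormalized density, sound speed and longitudinal damping [10]. The fluctuation-dissipation relation $G_{VV}=-2T\,{\rm Im}\,G_{V\hat g}$ then gives

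$$
\int_0^\infty dt\,\langle V^L_{-q}(0)V^L_q(t)\rangle=\frac{T\gamma}{\rho_Rc_R^2+L_R\gamma}\bigg|_{\omega=0}.
\tag{2}
$$

We use this formal identity only to interpret our results.

A nonperturbative treatment needs a short-distance cutoff and a prescription that keeps $1/\rho$ finite. We use a periodic cubic lattice with unit spacing and $n=N^d$ sites. As in staggered numerical schemes [17], densities live on sites $x$, and momenta live on bonds $e=(x,i)$ joining $x$ to $x+\hat\imath$. Let $\nabla$ be the difference operator from sites to bonds, so that $\nabla^{\sf T}$ is minus the divergence. Let $\epsilon_k=\sum_i4\sin^2(k_i/2)$. We put

$$
g_e=m_eV_e,\qquad m_e=m\Big(\frac{\rho_x+\rho_{x+\hat\imath}}2\Big),\qquad
L=-\eta_0\Delta+(\Gamma_0-\eta_0)\nabla\nabla^{\sf T},
$$

with bare viscosities $\Gamma_0\ge\eta_0>0$. In Fourier space $\eta_0\epsilon_k\le L\le\Gamma_0\epsilon_k$.

Fix any $0<m_-<m_+<\infty$, and write $W=\beta F_u$ and $\delta\rho=\rho-\langle\rho\rangle$. We consider two classes of models.

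**(G)** The free energy is exactly quadratic, $W=\frac12\sum_k|\delta\rho_k|^2/S(k)$, with $S$ positive, even and continuous. The function $m$ is smooth, with $m_-\le m\le m_+$ and $0\le m'\le1$, and $m(r)=r$ in a window around the mean density. Constant $S$ is the choice of Refs. [2,4].

**(R)** The densities lie in $(m_-,m_+)$, $m(r)=r$, and

$$
W=\sum_xw(\rho_x)+\frac12\sum_{x,y}J_{x-y}\rho_x\rho_y .
\tag{3}
$$

The coupling $J$ is even and of finite range, with arbitrary sign and size. The function $w\ge1$ is smooth and convex and diverges at both ends of the interval. Each of its derivatives is bounded by a constant times a power of $w$. An example is the ideal-gas free energy with inverse-power walls near $m_\pm$.

In class (R), the conditional distribution of any fixed set of densities lies within $N$-independent factors of $\prod e^{-w(\rho_x)}$. All derivatives of $w$ therefore have moments bounded uniformly in $N$.

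With $\xi_e=\sqrt{m_e}\,V_e$ and $\mu_x=\partial F_u/\partial\rho_x$, the equations of motion are

$$
\dot\rho=\nabla^{\sf T}g,\qquad
\sqrt{m_e}\,\dot\xi_e=-m_e(\nabla\mu)_e-(\Omega V)_e-(LV)_e+\Theta_e .
\tag{4}
$$

The antisymmetric matrix $\Omega$ couples $e=(x,i)$ to the neighboring parallel bonds:

$$
\Omega_{e,e+\hat l}=-\Omega_{e+\hat l,e}=\tfrac14\big(g_{(x,l)}+g_{(x+\hat\imath,l)}\big).
$$

Where $m(r)=r$ we have $\dot m_e=-2\sum_{e'}\Omega_{ee'}$, and hence

$$
\dot g_e=-m_e(\nabla\mu)_e-\sum_{e'}\Omega_{ee'}(V_e+V_{e'})-(LV)_e+\Theta_e .
\tag{5}
$$

This is the centered discretization of Eq. (1). For quadratic $F_u$ it conserves momentum exactly. Outside the window, or for nonquadratic $F_u$, the force need not be an exact lattice divergence. We return to this point in Sec. VII.

Let $F=F_u+\frac12\sum_e\xi_e^2$, and let $\langle\cdot\rangle$ be the average with weight $e^{-\beta F}d\rho\,d\xi$. The density then has distribution proportional to $e^{-W}$. At fixed $\rho$, the $V_e$ are independent Gaussians with variance $T/m_e$. We write $\langle f,h\rangle=\langle\bar fh\rangle$, with norm $\|f\|$, and $\|f\|_p$ for the $L^p$ norm. For a lattice field, $\|b\|^2=\sum_x\|b_x\|^2$. The adjoint of the derivative with respect to any variable $a$ is $\partial_a^*=-\partial_a+\beta\,\partial_aF$.

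With $M={\rm diag}(m_e)$, the generator of Eq. (4) is $\mathcal A+\mathcal S$, where

$$
\mathcal A=T\sum_{a,b}\partial_b^*Q_{ab}\partial_a,\qquad
\mathcal S=-T\,\partial_\xi^*\cdot M^{-1/2}LM^{-1/2}\partial_\xi .
\tag{6}
$$

The antisymmetric matrix $Q$ has blocks $Q_{\rho\rho}=0$, $Q_{\rho\xi}=\nabla^{\sf T}M^{1/2}$ and $Q_{\xi\xi}=-M^{-1/2}\Omega M^{-1/2}$. To check this, write $\partial_x=\partial/\partial\rho_x$ and $D_e=\partial_{x+\hat\imath}-\partial_x$. Then $D_em_e=0$ and $\sum_{e'}\partial\Omega_{ee'}/\partial g_{e'}=\frac14-\frac14=0$. Thus $\sum_b\partial_bQ_{ab}=0$, and the drift of $\mathcal A$ is $\sum_bQ_{ab}\partial_bF$, as in Eq. (4).

The operator $\mathcal A$ is antisymmetric and changes parity under $V\to-V$. The operator $\mathcal S$ is symmetric and preserves parity.

For an observable $f$ of definite parity, $C_f(t)=\langle\bar f(0)f(t)\rangle$ is real and even. We denote its Laplace transform by $\tilde C_f(z)$. We always take $N\to\infty$ before $z\to0$ or $t\to\infty$, along any subsequence on which the correlation functions converge. Such subsequences exist because $\|(\mathcal A+\mathcal S)f\|$ is bounded for the observables considered. Bounds at $z=0$ refer to every limit point as $z\to0$.

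The letters $K$ and $c$ denote positive constants independent of $N$, $q$, $z$, $\eta_0$ and $\Gamma_0$. The constant $c_d$ depends only on $d$.

## III. Variational Formulation

For $z>0$ define

$$
|h|_+^2=\langle h,(z-\mathcal S)h\rangle,\qquad |f|_-^2=\langle f,(z-\mathcal S)^{-1}f\rangle .
$$

The function $u=(z+i\omega-\mathcal A-\mathcal S)^{-1}f$ satisfies the energy inequality

$$
|u|_+^2\le{\rm Re}\,\langle f,u\rangle .
\tag{7}
$$

To justify this at finite $N$, multiply $Q$ and $L$ in Eq. (6) by $\zeta(F/R)^2$, where $\zeta$ is a smooth cutoff equal to one near zero. The sublevel sets of $F$ are compact, so the new diffusion has smooth, compactly supported coefficients. Integration by parts shows that it preserves the equilibrium measure, that its adjoint is obtained by reversing $V$, and that it obeys the corresponding energy identity.

Itô's formula and stationarity bound $\langle\sup_{s\le t}F\rangle$ uniformly in $R$. The truncated and original processes therefore agree up to time $t$ with probability tending to one. It follows that the original process does not explode, is stationary, and has the same adjoint relation. Equation (7) follows by lower semicontinuity.

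Set $\omega=0$. If $h$ is smooth, with $h$, $\mathcal Ah$ and $\mathcal Sh$ square integrable, Itô's formula for the adjoint process gives

$$
\langle h,f\rangle=\langle(z-\mathcal S+\mathcal A)h,u\rangle .
$$

Even and odd functions are orthogonal in the norm $|\cdot|_-$. For $h$ of definite parity, the Schwarz inequality and Eq. (7) therefore give

$$
\tilde C_f(z)\ge\frac{|\langle h,f\rangle|^2}{|h|_+^2+|\mathcal Ah|_-^2}.
\tag{8}
$$

If $h$ and $f$ have opposite parity, then $\langle f,u\rangle=\langle f-\mathcal Ah-(z-\mathcal S)h,u\rangle$. The same steps give

$$
\tilde C_f(z)\le|f-\mathcal Ah|_-^2+|h|_+^2 .
\tag{9}
$$

These norms can be evaluated because $\mathcal S$ generates a linear process at fixed $\rho$. For coefficients $b_e(\rho)$,

$$
|b\cdot V|_-^2=T\langle\bar b\cdot(zM+L)^{-1}b\rangle
\le T\sum_k\frac{\langle|\hat b(k)|^2\rangle}{m_-z+\eta_0\epsilon_k},
\tag{10}
$$

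where the hat denotes the unitary Fourier transform and vector indices are summed.

Next let $:\!V_eV_{e'}\!:\;=V_eV_{e'}-T\delta_{ee'}/m_e$. The squared norm of $\sum\Phi_{ee'}(\rho):\!V_eV_{e'}\!:$ is $2T^2$ times the averaged quadratic form of

$$
(zM\otimes M+L\otimes M+M\otimes L)^{-1}
$$

on the symmetric part of $\Phi$. Symmetrization commutes with this matrix, and $M\ge m_-$. Hence

$$
\Big|\sum\Phi_{ee'}:\!V_eV_{e'}\!:\Big|_-^2\le\frac{2T^2}{m_-}[\Phi]^2,\qquad
[\Phi]^2\equiv\sum_{k,k'}\frac{\langle|\hat\Phi(k,k')|^2\rangle}{m_-z+\eta_0(\epsilon_k+\epsilon_{k'})}.
\tag{11}
$$

We call a kernel a band if its two bond directions are fixed and $\Phi_{xy}=b_x\delta_{y,x+r}$. For a band,

$$
|\hat\Phi(k,k')|^2=\frac{|\hat b(k+k')|^2}{n},\qquad
[\Phi]^2\le G\|b\|^2,\qquad
G\equiv\frac1n\sum_k\frac1{m_-z+\eta_0\epsilon_k}.
\tag{12}
$$

In the thermodynamic limit $G\le c_d/\eta_0$ for $d\ge3$, and $zG\to0$ as $z\to0$ for every $d$.

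We now choose the trial function. By Eq. (4),

$$
\mathcal AV_e=-(\nabla\mu)_e-\frac1{m_e}\Big[(\Omega V)_e+\frac12\dot m_eV_e\Big].
\tag{13}
$$

Division by the density has removed the factor $m_e$ from the force. The bracket is a local quadratic form in $V$. Its average at fixed $\rho$ vanishes, since the two diagonal terms in $\Omega V$ cancel on average and $\dot m_e$ does not contain $g_e$. For smooth functions $j_e(\rho)$ we therefore find

$$
h_j\equiv-\beta\sum_ej_eV_e,\qquad
\mathcal Ah_j=\sum_eD_e^*j_e-\beta\sum_{e,e'}\big(\Phi^{(1)}+\Phi^{(2)}\big)_{ee'}:\!V_eV_{e'}\!: .
\tag{14}
$$

Here $\Phi^{(1)}_{ee'}=m_{e'}D_{e'}j_e$. The kernel $\Phi^{(2)}$ comes from the bracket in Eq. (13). It consists of a fixed number of bands, so $[\Phi^{(2)}]\le c_d(m_+/m_-)G^{1/2}\|j\|$.

The sum of $|h_j|_+^2$ and the squared $|\cdot|_-$ norm of the quadratic part of $\mathcal Ah_j$ is thus at most

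$$
E[j]=\Big(\frac{z}{Tm_-}+\frac{4d\,\Gamma_0}{Tm_-^2}+\frac{c_d\,m_+^2G}{m_-^3}\Big)\|j\|^2+\frac4{m_-}[\Phi^{(1)}]^2 .
\tag{15}
$$

For a function $f$ of the density alone, Eq. (9) becomes

$$
\tilde C_f(z)\le\frac1z\Big\|f-\sum_eD_e^*j_e\Big\|^2+E[j].
\tag{16}
$$

Finally, we need to pass from small $z$ to long times. Write $C_f(t)=\int e^{i\omega t}\sigma(d\omega)$ for such an $f$. The spectral measure of $\dot f=\mathcal Af$ is $\omega^2\sigma(d\omega)$. Equation (7) applied to $\dot f$ gives

$$
\int\frac{z\,\omega'^2\,\sigma(d\omega')}{z^2+(\omega-\omega')^2}\le|\dot f|_-^2\qquad\text{for all }\omega .
$$

This inequality passes to the thermodynamic limit. If its right side then stays bounded as $z\to0$, the measure $\omega^2\sigma$ has a bounded density. Thus $\sigma$ is absolutely continuous apart from a possible atom at zero, and the Riemann–Lebesgue lemma gives

$$
\lim_{t\to\infty}C_f(t)=\lim_{z\to0}z\,\tilde C_f(z).
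\tag{17}
$$

## IV. Bounds on the Relaxation Time

In this section $d\ge3$. We assume that smooth functions of the density satisfy the Poincaré inequality

$$
\|\phi-\langle\phi\rangle\|^2\le\kappa^{-1}\sum_x\|\partial_x\phi\|^2,
\tag{18}
$$

with $\kappa>0$ independent of $N$. By the Brascamp–Lieb inequality [18], this holds if the Hessian of $W$ is at least $\kappa$. In particular it always holds in class (G). Convexity of $W$ is not otherwise used.

Let $\chi_x=n^{-1/2}e^{iq\cdot x}$ with $q\ne0$, and let $\rho_q=\sum_x\chi_x\delta\rho_x$. We denote its correlation function by $C(q,t)$, and set $S(q)=C(q,0)$ and $\tau(q)=\tilde C(q,0)/S(q)$.

For class (G), take $j=S(q)\nabla\chi/\epsilon_q$, so that $h_j$ is proportional to the longitudinal velocity. Then

$$
\sum_eD_e^*j_e=S(q)\sum_x\chi_x\partial_xW=\rho_q,\qquad \Phi^{(1)}=0,\qquad \|j\|^2=S(q)^2/\epsilon_q .
$$

Equation (16) gives the explicit bound

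$$
\tau(q)\le\frac{S(q)}{\epsilon_q}\Big[\frac{4d\,\Gamma_0}{Tm_-^2}+\frac{c_d\,m_+^2}{\eta_0m_-^3}\Big].
\tag{19}
$$

The bracket does not depend on the structure factor, however sharply that is peaked.

For class (R), the trial function is built from the operator $\mathcal H=\sum_x\partial_x^*\partial_x$. The operator $-\mathcal H$ generates the auxiliary process $d\rho_x=-\partial_xW\,dt+\sqrt2\,dB_x$. This process does not reach the walls, since the cutoffs $\zeta(U/R)$, with $U=\sum_xw(\rho_x)$, tend to one with vanishing Dirichlet energy.

Since $w$ is convex, the difference $\delta$ of two solutions driven by the same noise obeys

$$
\frac{d}{dt}|\delta_x|\le\sum_y|J_{x-y}|\,|\delta_y| .
\tag{20}
$$

Hence $\sum_xe^{-|x|}|\delta_x|$ grows at most at the rate $\lambda=\sum_y|J_y|e^{|y|}$. Let $\varphi_t=e^{-t\mathcal H}\delta\rho_0$, where $0$ is the origin of the lattice. Equation (20) and the spectral gap (18) give, respectively,

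$$
\|\partial_x\varphi_t\|_\infty\le e^{\lambda t-|x|},\qquad
\sum_x\|\partial_x\varphi_t\|^2=\langle\varphi_t,\mathcal H\varphi_t\rangle\le e^{-2\kappa t}.
$$

Put $\theta=\kappa/[2(\lambda+\kappa)]$ and $p=2/(1-\theta)>2$. Hölder's inequality gives $\|\partial_x\varphi_t\|_p\le e^{-\theta|x|-\kappa t/2}$. The function $\psi=\int_0^\infty\varphi_t\,dt$ solves $\mathcal H\psi=\delta\rho_0$ and is smooth by elliptic regularity. Writing its derivatives as subscripts, we have

$$
\|\psi_x\|_p\le Ke^{-\theta|x|}.
\tag{21}
$$

Differentiating the equation for $\psi$ gives

$$
\begin{aligned}
&[\mathcal H+w''(\rho_x)]\psi_x=\delta_{x0}-\sum_sJ_{x-s}\psi_s,\\
&[\mathcal H+w''(\rho_x)+w''(\rho_y)]\psi_{xy}
=-\delta_{xy}w'''(\rho_x)\psi_x-\sum_s(J_{x-s}\psi_{sy}+J_{y-s}\psi_{xs}).
\end{aligned}
\tag{22}
$$

We may integrate these equations by parts. Indeed, for smooth $u$ and compactly supported $Z$,

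$$
\langle Z^2|\partial u|^2\rangle\le2\langle Z^2|u\,\mathcal Hu|\rangle+4\langle|\partial Z|^2u^2\rangle .
$$

Take $Z=U^s\zeta(U/R)$ and $u=\psi_x$. All powers of $U$ are integrable and $p>2$, so letting $R\to\infty$ shows that $U^s\psi_{xy}\in L^2$ for every $s$. Repeating this with $u=\psi_{xy}$ gives the same for the third derivatives. No boundary terms therefore arise.

Multiply the first of Eqs. (22) by $\psi_x$, average, and drop the positive term containing $w''$. Equation (21) gives $\sum_y\|\psi_{xy}\|^2\le Ke^{-2\theta|x|}$. Next multiply the second equation by $\psi_{xy}$, average, and sum over $y$. Since $\|w'''\psi_x\|\le\|w'''\|_{2/\theta}\|\psi_x\|_p$, we obtain $\sum_{y,s}\|\psi_{xys}\|^2\le Ke^{-2\theta|x|}$. The derivatives are symmetric in their indices, so each decays exponentially in its most distant index. Consequently

$$
\sum_x\|\psi_x\|_p+\sum_{x,y}\|\psi_{xy}\|+\sum_{x,y,s}\|\psi_{xys}\|\le K .
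\tag{23}
$$

Let $\phi^{(a)}$ denote a function $\phi$ translated by $a$. Define

$$
v_x=\sum_a\chi_a\,\partial_x\psi^{(a)},\qquad j=\nabla(\nabla^{\sf T}\nabla)^{-1}v,
$$

where the inverse omits the mode $k=0$. By construction $\sum_x\partial_x^*v_x=\rho_q$.

For any field of the form $b_x=\chi_x\phi^{(x)}$, the mean of $\hat b(k)$ is $\langle\phi\rangle\delta_{kq}$, and Eq. (18) bounds its variance. This gives

$$
\langle|\hat b(k)|^2\rangle\le\alpha(\phi)^2\Big(\delta_{kq}+\frac1{\kappa n}\Big),\qquad
\alpha(\phi)=\|\phi\|+\sum_y\|\partial_y\phi\| .
\tag{24}
$$

The field $v$ has this form, with $\phi=\sum_se^{-iq\cdot s}(\psi_s)^{(-s)}$. So does each band of the kernel $m_{e'}D_{e'}v_x$, with $\phi$ replaced by $m_{(r,i)}D_{(r,i)}\phi$. By Eq. (23), the sum of all the corresponding constants $\alpha$ is at most $K$.

For $d\ge3$ the sum $I=n^{-1}\sum_{k\ne0}\epsilon_k^{-1}$ is bounded. Equations (12) and (24), with the triangle inequality over bands, yield

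$$
\begin{aligned}
\|j\|^2&\le K(\epsilon_q^{-1}+I),\\
[\Phi^{(1)}]^2&\le\frac K{\eta_0}\Big[\frac1n\sum_{k\ne0}\frac1{\epsilon_k(\epsilon_k+\epsilon_{q-k})}
+\frac1{n^2}\sum_{k\ne0,\,k'}\frac1{\epsilon_k(\epsilon_k+\epsilon_{k'})}\Big]
\le\frac K{\eta_0}\Big[\frac{2I}{\epsilon_q}+2I^2\Big].
\end{aligned}
\tag{25}
$$

In the last step we used $\epsilon_k+\epsilon_{q-k}\ge\epsilon_q/2$ and, for the term $k'=0$, the bound $n^{-2}\sum_{k\ne0}\epsilon_k^{-2}\le I^2$.

It remains to control the omitted mode. With $X=\sum_xv_x$ and $Y=\sum_x\partial_xW$,

$$
\rho_q-\sum_eD_e^*j_e=\frac1n\Big(XY-\sum_x\partial_xX\Big).
\tag{26}
$$

Equation (24) gives $\|X\|\le K$. Equation (23) gives $\|X\|_p+\sum_x\|\partial_xX\|\le K\sqrt n$. By interpolation, $\|X\|_{p'}=o(\sqrt n)$ for $2<p'<p$. Integration by parts gives

$$
\langle Y^{2l}\rangle=(2l-1)\Big\langle Y^{2l-2}\sum_{x,y}\partial_x\partial_yW\Big\rangle ,
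$$

so $\|Y\|_{2l}=O(\sqrt n)$ for each $l$ by Hölder's inequality. The norm of Eq. (26) therefore vanishes as $N\to\infty$. Equations (16) and (25) now give

$$
\tilde C(q,z)\le K(z+\Gamma_0+\eta_0^{-1})/\epsilon_q .
$$

The structure factor is bounded on both sides. Equation (18) gives $S(q)\le\kappa^{-1}$. The identity $\langle\rho_q,\sum_x\chi_x\partial_xW\rangle=1$, together with $\|\sum_x\chi_x\partial_xW\|^2=\sum\bar\chi_x\chi_y\langle\partial_x\partial_yW\rangle\le K$, gives $S(q)\ge c$.

In both classes $\dot\rho_q=\sum_e(\nabla\chi)_em_eV_e$, so Eqs. (10) and (24) give $|\dot\rho_q|_-^2\le K/\eta_0$. Thus Eq. (17) applies. Equation (8) with $h=\rho_q$ also gives a lower bound on $\tau$.

We conclude that *for $d\ge3$, in class (G), and in class (R) under the static condition (18), every $q\ne0$ satisfies*

$$
\lim_{t\to\infty}C(q,t)=0,\qquad
c\,\eta_0\le\tau(q)\le\frac{K(\Gamma_0+\eta_0^{-1})}{\epsilon_q}.
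\tag{27}
$$

The upper bound has the diffusive form of the DM cutoff. At fixed $q$ and fixed $\Gamma_0/\eta_0$, the two bounds are of the same order for large bare viscosity.

## V. The Cutoff Self-Energy

We now turn to the left side of Eq. (2). Let $d\ge3$, and take any model of class (G) or (R), without assuming Eq. (18). The longitudinal velocity is $V^L_q=a\cdot V$, where $a=\nabla\chi/\sqrt{\epsilon_q}$ and $\sum_e|a_e|^2=1$.

The continuity equation gives $a\cdot g=\dot\rho_q/\sqrt{\epsilon_q}$. The Laplace transform of its correlation function is

$$
\frac{z\,[S(q)-z\tilde C(q,z)]}{\epsilon_q},
$$

which vanishes at $z=0$ whenever $S(q)$ is finite. The left side of Eq. (2) would therefore be zero if $V$ were a constant multiple of $g$.

Let ${\rm curl}$ denote the oriented sum of a bond field around a plaquette, and choose

$$
j={\rm curl}^{\sf T}\,{\rm curl}\,(M^{-1}a).
$$

Since ${\rm curl}\,\nabla=0$, we have $\nabla^{\sf T}j=0$. Hence $\sum_eD_e^*j_e=\sum_x\partial_x^*(\nabla^{\sf T}j)_x=0$. Moreover,

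$$
-\langle h_j,V^L_q\rangle=\|{\rm curl}\,(M^{-1}a)\|^2\equiv B .
\tag{28}
$$

Because $a$ is a gradient, $B$ is due entirely to fluctuations of $1/\rho$.

The four functions $1/(\rho_x+\rho_y)$ attached to the sides of a plaquette are rational functions with distinct poles. They are therefore linearly independent on every open set of corner densities. Choose a small box of corner densities on which $m(r)=r$. On this box their joint probability density is bounded below uniformly in $N$. For class (R) this was noted in Sec. II. For class (G) the covariance matrix lies between $\min S$ and $\max S$.

The Gram matrix of the four functions $1/m_e$ is thus bounded below by a positive constant. Summing over plaquettes gives $B\ge c$.

The field $j$ and its first derivatives are local and bounded by $Kn^{-1/2}$. Equations (12) and (15) give $E[j]\le K(z+\Gamma_0+G)$, and Eq. (8) gives $\tilde C_{V^L}(z)\ge B^2/E[j]$. For an upper bound we use Eq. (9) with $h=0$, Eq. (10), and $La=\Gamma_0\epsilon_qa$.

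We find that *for $d\ge3$, for every model in either class and every $q\ne0$,*

$$
\frac{c}{\Gamma_0+\eta_0^{-1}}\le\tilde C_{V^L}(q,0)\le\frac{T}{\Gamma_0\,\epsilon_q}.
\tag{29}
$$

The lower bound is uniform in $q$. Read through Eq. (2), it says that $\gamma/(\rho_Rc_R^2+L_R\gamma)$ cannot vanish at any coupling strength. Equation (29) concerns the Langevin process itself, so it is independent of any constraint, Jacobian or resummation.

## VI. Static Theory of the Plateau

When $W$ is not convex, the fluid may undergo an equilibrium transition, and Eq. (18) may fail. We now determine the long-time limit in this general situation. Take any model of class (R), in any dimension.

Pass to a subsequence on which the density distributions converge to a Gibbs state $\nu$. Let $\Lambda_\ell$ be the box of radius $\ell$ about the origin. The Edwards–Anderson parameter is

$$
q_{\rm EA}=\lim_{\ell\to\infty}\big\|\nu(\delta\rho_0\mid\rho\text{ outside }\Lambda_\ell)\big\|_\nu^2 .
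\tag{30}
$$

It is the variance, over the pure phases composing $\nu$, of the mean density at the origin. We compare it with $C_0(t)=\langle\delta\rho_0(0)\delta\rho_0(t)\rangle$, which at finite $N$ is the average of $C(q,t)$ over wavevectors.

Consider the functions $\partial_x^*v$, where $v$ is a smooth, compactly supported function of finitely many densities, including $\rho_x$. Suppose $\phi\in L^2(\nu)$ is orthogonal to all of them. The conditional distribution in $\Lambda_\ell$ has a smooth positive density on a connected domain. Integration by parts shows that the distributional derivatives of $\phi$ with respect to the densities in $\Lambda_\ell$ vanish. Hence $\phi$ depends only on the densities outside $\Lambda_\ell$, for every $\ell$.

By orthogonal projection, for each $\varepsilon>0$ there is then a finite sum with

$$
\Big\|\delta\rho_0-\sum_x\partial_x^*v_x\Big\|_\nu\le\sqrt{q_{\rm EA}}+\varepsilon .
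\tag{31}
$$

The derivatives $\partial_x$ change the total mass, whereas the $D_e$ do not. We correct for this by spreading the change over a large finite set $\Lambda'$ of sites on which no $v_x$ depends. Each $\partial_x-\partial_y$ is a signed sum of the $D_e$ along a path. Also $\partial_y^*v_x=v_x\partial_yW$ for $y\in\Lambda'$. Therefore

$$
\sum_x\partial_x^*v_x=\sum_eD_e^*j_e+\Big(\sum_xv_x\Big)\frac1{|\Lambda'|}\sum_{y\in\Lambda'}\partial_yW,
\tag{32}
$$

where the finitely many nonzero $j_e$ are linear combinations of the $v_x$. Since

$$
\Big\|\sum_{y\in\Lambda'}\partial_yW\Big\|^2=\sum_{y,y'\in\Lambda'}\langle\partial_y\partial_{y'}W\rangle\le K|\Lambda'|,
$$

the last term of Eq. (32) has norm less than $\varepsilon$ when $\Lambda'$ is large.

For this $j$, the kernel $\Phi^{(1)}$ has finitely many bounded entries. Equations (12) and (15) then give $zE[j]\to0$. The norm in Eq. (16) is that of a local function with uniformly bounded moments, so it converges to its value under $\nu$. Letting $\varepsilon\to0$, we obtain

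$$
\limsup_{z\to0}z\tilde C_0(z)\le q_{\rm EA}.
\tag{33}
$$

For the reverse inequality we use $h=\varphi_s=e^{-s\mathcal H}\delta\rho_0$ in Eq. (8). The spectral theorem gives $\langle\varphi_s,\delta\rho_0\rangle\ge\|\varphi_s\|^2$ and $\sum_x\|\partial_x\varphi_s\|^2\le K/s$. Since $\mathcal A\varphi_s=\sum_eg_eD_e\varphi_s$, we have $|\mathcal A\varphi_s|_-^2\le K/(sz)$. Hence

$$
z\tilde C_0(z)\ge\frac{\|\varphi_s\|^4}{\|\varphi_s\|^2+K/(sz^2)}\ge\|\varphi_s\|^2-\frac K{sz^2}.
\tag{34}
$$

Let $\varphi_s^\ell$ be defined like $\varphi_s$, but with the densities outside $\Lambda_\ell$ frozen. Drive the two auxiliary processes with the same noise. Equation (20), which did not use Eq. (18), holds inside the box, while $|\delta_y|\le m_+$ outside it. Gronwall's inequality gives

$$
\|\varphi_s-\varphi_s^\ell\|_\infty\le m_+e^{\lambda s}\sum_{y\notin\Lambda_\ell}e^{-|y|}.
$$

The frozen process preserves the conditional Gibbs distribution. Thus $\varphi_s^\ell$ and $\delta\rho_0$ have the same conditional mean given the exterior, and $\|\varphi_s^\ell\|_\nu^2\ge q_{\rm EA}$. The function $\varphi_s^\ell$ is local, bounded and continuous. Taking $N\to\infty$ and then $\ell\to\infty$ gives $\liminf_N\|\varphi_s\|^2\ge q_{\rm EA}$. We can now let $s\to\infty$ in Eq. (34).

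We have shown that *for every model of class (R), in every dimension,*

$$
\lim_{z\to0}z\tilde C_0(z)=q_{\rm EA}.
\tag{35}
$$

For $d\ge3$, Eq. (10) gives $|\dot\rho_0|_-^2\le KG$. Equation (17) then shows that $C_0(t)$ itself tends to $q_{\rm EA}$. The plateau is independent of the viscosities, and it vanishes whenever $\nu$ is a pure phase.

## VII. Exact Momentum Conservation

Cates and Ramaswamy [5] argued that the diffusive channel of DM would require a momentum sink. One may ask whether the lattice has supplied one. We show that ergodicity persists under exact momentum conservation for a local free energy, as used in Refs. [2,4].

Take class (R) with $J_x=J_0\delta_{x0}$ and $J_0>0$. Put $\tilde w(\rho)=w(\rho)+J_0\rho^2/2$, and define the pressure by $P'(\rho)=T\rho\,\tilde w''(\rho)$. For a bond with $\rho_x=s-t$ and $\rho_{x+\hat\imath}=s+t$, let $W_s(t)=\tilde w(s-t)+\tilde w(s+t)$, and define

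$$
\tilde m_e=\beta e^{W_s(t)}\int_t^{t_{\max}}dt'\,[P(s+t')-P(s-t')]\,e^{-W_s(t')},
\tag{36}
$$

where $t_{\max}$ is the end of the allowed range. This function is smooth and even in $t$, and it satisfies $TD_e^*\tilde m_e=(\nabla P)_e$. For $t'>0$ the bracket lies between $Tm_-W_s'(t')$ and $Tm_+W_s'(t')$, so $m_-\le\tilde m_e\le m_+$. For a quadratic free energy without walls, Eq. (36) reduces to $\tilde m_e=s=m_e$.

Now take the mass flux to be $g_e=\tilde m_eV_e$, also in $\Omega$. In Eq. (6) set $Q_{\rho\xi}=\nabla^{\sf T}{\rm diag}(\tilde m_e/\sqrt{m_e})$. With $r_e=\tilde m_e/m_e$, the momentum equation becomes

$$
\frac{d(m_eV_e)}{dt}=-(\nabla P)_e+\frac T4(r_{e+\hat\imath}-r_{e-\hat\imath})-\sum_{e'}\Omega_{ee'}(V_e+V_{e'})-(LV)_e+\Theta_e .
$$

Every term is a lattice divergence. The generator retains the form (6), and its action on $F$ is integrable. Equations (7)–(12) and (17) therefore hold as before.

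Take $j$ from Eq. (32), and multiply it by $\zeta(w(\rho_x)/R)$ for each of the finitely many sites involved. For large $R$ this changes $\sum_eD_e^*j_e$ arbitrarily little in norm. Use $h=-\beta\sum_ej_eV_e/r_e$ in Eq. (9). For any function $\phi(\rho)$ of compact support,

$$
\langle\mathcal Ah,\phi\rangle=-\Big\langle h,\sum_e\tilde m_eV_eD_e\phi\Big\rangle=\sum_e\langle j_e,D_e\phi\rangle .
$$

The average of $\mathcal Ah$ at fixed $\rho$ is thus again $\sum_eD_e^*j_e$. The remainder is a centered quadratic form in $V$ with finitely many bounded coefficients, so Eq. (33) follows as before.

The state $\nu$ is a product measure, for which $q_{\rm EA}=0$. Hence *in this exactly conserving model the plateau vanishes at every temperature and in every dimension, and $C_0(t)\to0$ for $d\ge3$.*

## VIII. Conclusion

The conclusion that Mazenko and Yeo reached at one-loop order holds for the regularized Langevin equations at every coupling strength. In $d\ge3$ the $1/\rho$ nonlinearity produces a nonzero zero-frequency velocity correlation, Eq. (29). Under a static Poincaré inequality the density relaxation time is finite, Eqs. (19) and (27). For finite-range free energies, any plateau that remains is exactly the one due to equilibrium order, Eq. (35). In these models, a sharp transition predicted within a single pure phase is an artifact of the approximation.

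The constants depend on the lattice spacing and on the regularization of $1/\rho$, and we have not taken a continuum limit. The bounds do not show that the one-loop value of $\gamma$ is accurate, and they do not exclude a large finite growth of the relaxation time.
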